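\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathrm N}
\newcommand{\ex}{\operatorname{ex}}
\begin{document}
\title{Multipartite Zarankiewicz numbers and twisted norm graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tang and Zhao recently obtained lower bounds for the number of edges in a $K_{s,t}$-free tripartite graph by cutting a single norm graph into pieces. We improve their bounds by gluing together several twisted copies of that graph. For $s\ge4r^2+1$ we prove that
\[
 \ex(n,n,n,K_{s,3})\ge\left(3r^{2/3}-o(1)\right)n^{5/3}.
\]
This is an improvement for infinitely many $s$. For $K_{5,3}$ it raises the leading constant from $2.38\ldots$ to $3$, against an upper bound of $3.43\ldots$. For every $t\ge3$ and all large $s$, the same method removes the rounding to a perfect power from their bound for one-sided copies, for infinitely many numbers of parts. We also construct $k$-partite graphs with no copy of $K_{s,t}$ at all. For every $t\ge5$ and an explicit range of $s$, these extend the tripartite bound of Tang and Zhao to all $k$, with a larger constant. We conclude with an application to tripartite Ramsey numbers.
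\end{abstract}

\maketitle

\section{Introduction}

For a graph $F$, let $\ex_k(n,F)$ be the largest number of edges in an $F$-free $k$-partite graph whose parts all have size $n$. We also write $\ex(n,n,n,F)$ for $\ex_3(n,F)$. We study $F=K_{s,t}$, where $s\ge t\ge2$ and $k$ are fixed and $n\to\infty$.

K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} showed that an $n$-vertex $K_{s,t}$-free graph has $O(n^{2-1/t})$ edges, and F\"uredi~\cite{Furedi} lowered the leading constant. Brown's graphs~\cite{Brown} attain F\"uredi's bound for $K_{3,3}$. The norm graphs of Koll\'ar, R\'onyai and Szab\'o~\cite{KRS} have the right order of magnitude for $s>t!$, and those of Alon, R\'onyai and Szab\'o~\cite{ARS} have it for $s>(t-1)!$. Bukh~\cite{BukhExp} obtained the same order of magnitude with $s$ only exponential in $t$.

The multipartite problem was taken up by Tait and Timmons~\cite{TaitTimmons}, and the work closest to ours is that of Tang and Zhao~\cite{TangZhao}. Following them, we say that a copy of $K_{s,t}$ in a multipartite graph is \emph{one-sided} if some part contains one of its two sides. We define $\ex_k^\ast(n,K_{s,t})$ like $\ex_k(n,K_{s,t})$, but forbid only the one-sided copies. A copy that is not one-sided meets at least four parts, so
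\begin{equation}\label{eq:three}
 \ex_3^\ast(n,K_{s,t})=\ex(n,n,n,K_{s,t}).
\end{equation}
To compare leading constants, put
\[
 c_{k,t}(\lambda)=\frac k2\,(k-1)^{1-1/t}\lambda^{1/t}.
\]
For $s>(t-1)!$, let $r_0=r_0(s,t)$ be the largest integer with $(t-1)!\,r_0^{t-1}<s$. Tang and Zhao proved that
\begin{equation}\label{eq:TZ}
 \left(c_{k,t}(r_0^{t-1})-o(1)\right)n^{2-1/t}
 \le\ex_k^\ast(n,K_{s,t})
 \le\left(c_{k,t}(s-t+1)+o(1)\right)n^{2-1/t}.
\end{equation}
The two sides agree when $t=2$ and when $s=t=3$. In the other cases the lower bound falls short in two ways: $s-1$ is divided by $(t-1)!$, and the quotient is then rounded down to a perfect $(t-1)$st power. Our results reduce the second loss.

We begin with three parts and $t=3$, where the square $r_0^2$ may be replaced by twice a square.

\begin{theorem}\label{thm:tripartite}
Let $r\ge1$ and $s\ge4r^2+1$ be integers. Then
\[
 \ex(n,n,n,K_{s,3})\ge\left(3r^{2/3}-o(1)\right)n^{5/3}.
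\]
\end{theorem}

The constant here is $c_{3,3}(2r^2)$. Since $2r^2$ is never a square, Theorem~\ref{thm:tripartite} improves \eqref{eq:TZ} for every $s$ of the form $4r^2+1$. The first intervals of improvement are $5\le s\le8$, $17\le s\le18$, $37\le s\le50$ and $65\le s\le72$, and on the first two the gain is a factor $\sqrt[3]2$. For $s=5$ the lower constant in \eqref{eq:TZ} is $3/\sqrt[3]2=2.38\ldots$, and we now have the following.

\begin{corollary}
We have $\left(3-o(1)\right)n^{5/3}\le\ex(n,n,n,K_{5,3})\le\left(3\sqrt[3]{3/2}+o(1)\right)n^{5/3}$.
\end{corollary}

By \eqref{eq:three}, Theorem~\ref{thm:tripartite} is the case $k=t=3$, $j=2$ of our main result.

\begin{theorem}\label{thm:onesided}
For every $t\ge3$ there is an integer $j_0(t)$ with the following property. Let $k\ge2$, and let $j$ be a divisor of $k-1$ such that $jk$ is even. Suppose that either $j\ge j_0(t)$, or $t=3$ and $j=2$. Then for all integers $r\ge1$ and $s\ge(t-1)!\,jr^{t-1}+1$,
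\[
 \ex_k^\ast(n,K_{s,t})\ge\left(c_{k,t}(jr^{t-1})-o(1)\right)n^{2-1/t}.
\]
\end{theorem}

The lower bound in \eqref{eq:TZ} corresponds to $j=1$. Taking $r=1$ in Theorem~\ref{thm:onesided} eliminates the perfect power altogether.

\begin{corollary}
Let $t\ge3$ and suppose that $j=\lfloor(s-1)/(t-1)!\rfloor$ is at least $j_0(t)$. If $k\ge2$, $k\equiv1\pmod j$ and $jk$ is even, then
\[
 \ex_k^\ast(n,K_{s,t})\ge
 \left(\frac k2(k-1)^{1-1/t}\left\lfloor\frac{s-1}{(t-1)!}\right\rfloor^{1/t}-o(1)\right)n^{2-1/t}.
\]
\end{corollary}

In the construction of Tang and Zhao, the $k-1$ parts seen from any given part fit together to form one norm graph. We keep this tiling idea, but let these parts form $j$ norm graphs. If all $j$ copies were attached to the given part in the same way, there would be vertices with identical neighborhoods in it. We therefore attach each copy through its own permutation, and the work lies in bounding the common neighborhood of $t$ vertices taken from different copies. A related idea appears in Livinsky's recent lower bound for $\ex(n,K_{3,5})$~\cite{Livinsky}. There, two Brown graphs defined by different quadratic forms share a vertex class, and mixed triples have at most four common neighbors. Our two permutations for $t=3$ are different from his, and they are compatible with all the quotient norm graphs.

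Tang and Zhao asked whether their tripartite lower bound has an analogue for $k\ge4$ parts when \emph{all} copies of $K_{s,t}$ are forbidden. A random balanced partition of a quotient norm graph gives only the constant $c_{k,t}\bigl((1-1/k)r_0^{t-1}\bigr)$; see also Zhang and Ge~\cite{ZhangGe}, who obtained $c_{k,t}(1-1/k)$ from an explicit partition. Our next bound grows linearly in $s$ on the scale of $\lambda$, and the number of parts costs less than one unit on that scale.

\begin{theorem}\label{thm:allcopies}
Let $k,t\ge2$ and $s>t!$. Put $\mu=\lfloor(s-1)/t!\rfloor$ and $\lambda=\frac{k-1}k\left\lfloor\frac{k\mu}{k-1}\right\rfloor$, so that $\mu-1<\lambda\le\mu$. Then
\[
 \ex_k(n,K_{s,t})\ge\left(c_{k,t}(\lambda)-o(1)\right)n^{2-1/t}.
\]
\end{theorem}

\begin{corollary}
Suppose that $\lfloor(s-1)/t!\rfloor>r_0^{t-1}$, as happens for example when $t\ge5$ and $2\,t!<s\le2^{t-1}(t-1)!$. Then for every $k\ge2$ the lower bound in \eqref{eq:TZ} holds for $\ex_k(n,K_{s,t})$, with a strictly larger constant.
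\end{corollary}

Our last result concerns the Ramsey number $r_m^{(3)}(F)$, the smallest $n$ for which every $m$-coloring of the edges of $K_{n,n,n}$ has a monochromatic $F$. Tang and Zhao showed that $r_m^{(3)}(K_{3,3})=(1/2+o(1))m^3$.

\begin{theorem}\label{thm:ramsey}
If $r\ge1$ and $s\ge4r^2+1$, then, as $m\to\infty$,
\[
 \left(r^2-o(1)\right)m^3\le r_m^{(3)}(K_{s,3})\le\left(\frac{s-2}2+o(1)\right)m^3.
\]
\end{theorem}

These results do not close the gap in \eqref{eq:TZ} for any new pair $(s,t)$. For $t=3$, the ratio between the upper and lower constants still tends to $\sqrt[3]2$ as $s\to\infty$. We have also not been able to determine the asymptotics of $\ex_k(n,K_{2,2})$ or $\ex_k(n,K_{3,3})$ for any $k\ge4$.

\subsection*{Notation}
We write $[j]=\{1,\ldots,j\}$. The letter $q$ always denotes an odd prime, and $\N$ is the norm to $\F_q$ from the extension field under discussion. Norm graphs are allowed to have loops, and a vertex with a loop is its own neighbor. By the prime number theorem for arithmetic progressions~\cite{Davenport}, for fixed $d$ the largest prime $q\le x$ with $q\equiv1\pmod d$ is $(1-o(1))x$.

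\subsection*{Organization of the paper}
Section~\ref{sec:gluing} describes the gluing construction. Section~\ref{sec:twists} supplies the permutations that it needs and completes the proof of Theorem~\ref{thm:onesided}. Theorems~\ref{thm:allcopies} and~\ref{thm:ramsey} are proved in Sections~\ref{sec:allcopies} and~\ref{sec:ramsey}.

\section{A multipartite construction from several norm graphs}\label{sec:gluing}

Let $q\equiv1\pmod r$, let $Q_r\le\F_q^\ast$ be the subgroup of order $r$, and put
\[
 K=\F_{q^{t-1}},\qquad \Lambda=\F_q^\ast/Q_r,\qquad X=K\times\Lambda.
\]
We regard the elements of $\Lambda$ as $r$-element subsets of $\F_q^\ast$. The \emph{quotient norm graph} $H_r$ has vertex set $X$ and adjacency relation
\[
 (A,a)\sim(B,b)\quad\Longleftrightarrow\quad\N(A+B)\in ab.
\]
Each vertex has $q^{t-1}-1$ neighbors, one for every $B\ne-A$. By~\cite[Section~4]{ARS},
\begin{equation}\label{eq:ARS}
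 \text{any $t$ distinct vertices of $H_r$ have at most $(t-1)!\,r^{t-1}$ common neighbors.}
\end{equation}
The group $\Lambda$ acts on $X$ by $\omega(A,a)=(A,\omega a)$, and for $x,y\in X$,
\begin{equation}\label{eq:action}
 x\sim\omega y\quad\Longleftrightarrow\quad y\sim\omega x.
\end{equation}

A \emph{twist} is a permutation of $X$ of the form
\[
 \Phi(A,a)=\bigl(\varphi(A),\,h(A)a^{\varepsilon}\bigr),
\]
where $\varphi$ is a permutation of $K$, $h$ is a function from $K$ to $\F_q^\ast$, and $\varepsilon\in\{1,-1\}$. Given twists $\Phi_1,\ldots,\Phi_j$, let $\mathcal B$ be the bipartite graph with classes $X$ and $X\times[j]$ in which $x$ is joined to $(y,g)$ when $\Phi_g(x)\sim y$. Every vertex in the class $X$ has degree $j(q^{t-1}-1)$. By \eqref{eq:ARS}, any $t$ vertices in this class have at most $(t-1)!\,jr^{t-1}$ common neighbors. The \emph{codegree} of $\Phi_1,\ldots,\Phi_j$ is the largest number of common neighbors of $t$ distinct vertices in the other class, $X\times[j]$.

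\begin{lemma}\label{lem:gluing}
Let $k-1=jp$, where $j$ and $p$ are positive integers and $jk$ is even. Let $q\equiv1\pmod{rp}$ and $s>(t-1)!\,jr^{t-1}$. Suppose that there are twists $\Phi_1,\ldots,\Phi_j$ with codegree less than $s$. Then there is a $j(q^{t-1}-1)$-regular $k$-partite graph, with parts of size $|X|/p$, that has no one-sided copy of $K_{s,t}$.
\end{lemma}

\begin{proof}
The hypotheses imply that $\mathcal B$ is $K_{s,t}$-free. Let $\Omega\le\Lambda$ be the subgroup of order $p$, let $T$ be a set of coset representatives for $\Omega$ in $\Lambda$, and put $U=K\times T$. Every translate of $T$ or of $T^{-1}$ is again a set of coset representatives. Hence every twist $\Phi$ satisfies
\begin{equation}\label{eq:tiling}
 X=\bigsqcup_{\omega\in\Omega}\omega\Phi(U).
\end{equation}

We next give each ordered pair $(i,l)$ of distinct elements of $\mathbb Z/k\mathbb Z$ a label $(g_{il},\omega_{il})\in[j]\times\Omega$ so that
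\begin{itemize}
\item[(a)] for each $i$, the map $l\mapsto(g_{il},\omega_{il})$ is a bijection onto $[j]\times\Omega$;
\item[(b)] $\omega_{li}=\omega_{il}$ and $g_{li}=\sigma(g_{il})$ for a fixed permutation $\sigma$ of $[j]$.
\end{itemize}
If $k$ is even, take a proper edge-coloring of $K_k$ by the $k-1$ elements of $[j]\times\Omega$, and let $\sigma$ be the identity. If $k$ is odd, then $j$ is even, and we fix a bijection between $[(k-1)/2]$ and $[j/2]\times\Omega$. When $d$ corresponds to $(g,\omega)$, label every pair $(i,i+d)$ by $(g,\omega)$ and its reverse by $(g+j/2,\omega)$. Then (a) and (b) hold, with $\sigma$ exchanging $g$ and $g+j/2$.

Let $V_i=\{x_i:x\in U\}$, for $i\in\mathbb Z/k\mathbb Z$, be disjoint copies of $U$. Define $G$ on their union $V$ by joining $x_i$ and $y_l$, for $i\ne l$, when
\[
 \Phi_{g_{il}}(x)\sim\omega_{il}\Phi_{g_{li}}(y).
\]
This relation is symmetric by \eqref{eq:action} and (b).

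Fix $i$. By (a), (b) and \eqref{eq:tiling}, the map
\[
 y_l\longmapsto\bigl(\omega_{il}\Phi_{\sigma(g_{il})}(y),\,g_{il}\bigr)
\]
is a bijection from $V\setminus V_i$ to $X\times[j]$. Together with $x_i\mapsto x$, it is an isomorphism from the bipartite graph $G[V_i,V\setminus V_i]$ to $\mathcal B[U,X\times[j]]$. In particular, every vertex of $V_i$ has degree $j(q^{t-1}-1)$. A copy of $K_{s,t}$ with one side in $V_i$ has its other side in $V\setminus V_i$, so it would give a copy in $\mathcal B$. Hence no such copy exists.
\end{proof}

\section{Twists with small codegree}\label{sec:twists}

For $t=3$ and $j=2$ we use the identity and the twist $(A,a)\mapsto(A,a^{-1})$. The first lemma says that this pair has codegree at most $4r^2$.

\begin{lemma}\label{lem:quartic}
Let $(A_i,a_i,\varepsilon_i)$, $i\in[3]$, be distinct elements of $\F_{q^2}\times\Lambda\times\{1,-1\}$. Then at most $4r^2$ pairs $(B,b)\in\F_{q^2}\times\Lambda$ satisfy
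\[
 \N(A_i+B)\in a_ib^{\varepsilon_i}\qquad\text{for all }i\in[3].
\]
If $\varepsilon_1=\varepsilon_2=\varepsilon_3$, then at most $2r^2$ pairs do.
\end{lemma}

\begin{proof}
We are free to replace $b$ by $b^{-1}$, so the case of equal signs is \eqref{eq:ARS}. In the remaining case we may assume that $\varepsilon_1=\varepsilon_2=1$ and $\varepsilon_3=-1$. If $A_1=A_2$, then $a_1\ne a_2$ and there is no solution. So assume that $A_1\ne A_2$.

In any solution, $b$ is determined by $B$, the three norms are nonzero, and
\begin{equation}\label{eq:uv}
 \frac{\N(A_1+B)}{\N(A_2+B)}=u,\qquad \N(A_1+B)\,\N(A_3+B)=v
\end{equation}
for some $u\in a_1a_2^{-1}$ and $v\in a_1a_3$. There are $r^2$ choices of $(u,v)$. It therefore suffices to show that \eqref{eq:uv} has at most four solutions $B$ for any $u,v\in\F_q^\ast$.

Put $D=A_1-A_2$, $E=A_3-A_2$, $F=A_1-A_3$ and $z=(A_1+B)/(A_2+B)$. Then $z\notin\{0,1\}$ and
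\[
 A_2+B=\frac D{z-1},\qquad A_1+B=\frac{Dz}{z-1},\qquad A_3+B=\frac{Ez+F}{z-1}.
\]
In particular, $z$ determines $B$. The first equation in \eqref{eq:uv} says that $z^q=u/z$, whence
\[
 \N(z-1)=\frac{(z-1)(u-z)}z,\qquad
 \N(Ez+F)=\frac{(Ez+F)(F^qz+uE^q)}z.
\]
The second equation says that $u\N(D)\N(Ez+F)=v\N(z-1)^2$. Multiplying by $z^2$, we obtain
\[
 v(z-1)^2(z-u)^2-u\N(D)\,z\,(Ez+F)(F^qz+uE^q)=0.
\]
The left side is a polynomial in $z$ of degree four, with leading coefficient $v\ne0$. It has at most four roots.
\end{proof}

For large $j$ we choose the twists at random, using Bukh's random algebraic method~\cite{BukhRandom}. The method rests on the following consequence of the Lang--Weil bound.

\begin{lemma}[Bukh~\cite{BukhRandom}]\label{lem:dichotomy}
For all $m$ and $d$ there is a constant $C=C(m,d)$ such that the set $W\subseteq\F_q^m$ of common zeros of any $m$ polynomials over $\F_q$ of degree at most $d$ satisfies either $|W|\le C$ or $|W|\ge q-C\sqrt q$.
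\end{lemma}

A twist must be a bijection, so we need random polynomial \emph{permutations}. We obtain them by composing shears, in the spirit of the Feistel networks of Luby and Rackoff~\cite{LubyRackoff}.

\begin{lemma}\label{lem:permutation}
Let $m,\ell\ge2$ and let $q$ be sufficiently large. There is a random permutation $\varphi$ of $\F_q^m$, given by polynomials whose degrees are bounded in terms of $m$ and $\ell$, such that
\[
 \Pr\bigl[\varphi(B_1)=C_1,\ldots,\varphi(B_\ell)=C_\ell\bigr]\le(m\ell+2)\,q^{-m\ell}
\]
for all distinct $B_1,\ldots,B_\ell\in\F_q^m$ and all $C_1,\ldots,C_\ell\in\F_q^m$.
\end{lemma}

\begin{proof}
A \emph{round} is the following random map. First apply a uniformly random element of $GL_m(\F_q)$. Then, for $i=1,\ldots,m$ in turn, replace the coordinate $x_i$ by $x_i+f_i(x_{i-1})$. Here $x_0$ means $x_m$, and the $f_i$ are independent uniformly random polynomials of degree less than $\ell$. Each step is a permutation because $m\ge2$.

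Follow $\ell$ distinct points through a round. Call the round \emph{regular} if, for every $i$, their coordinates $x_{i-1}$ are pairwise distinct just before step $i$. For $i=1$ this fails with probability at most $\binom\ell2/q$. Suppose it holds before step $i$. Then, conditionally on everything so far, the $\ell$ new values of $x_i$ are independent and uniform, and they do not change again during the round. Consequently, for any $\ell$ distinct input points,
\begin{itemize}
\item[(i)] the round is irregular with probability at most $m\ell^2/q$;
\item[(ii)] the probability that it is regular and has a prescribed output is at most $q^{-m\ell}$.
\end{itemize}

Let $\varphi$ be the composition of $R=m\ell+1$ independent rounds. Its coordinates have degree at most $\ell^{mR}$. Follow $B_1,\ldots,B_\ell$ through these rounds. By (i), all rounds are irregular with probability at most $(m\ell^2/q)^R\le q^{-m\ell}$. Now fix one round and condition on all the others. This determines the input of that round, and also the output it must have for the final image to be $(C_1,\ldots,C_\ell)$. By (ii), the probability that this round is regular and the final image is $(C_1,\ldots,C_\ell)$ is at most $q^{-m\ell}$. Summing over the $R$ rounds completes the proof.
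\end{proof}

The point of the next lemma is that its constant does not depend on $j$ or $r$.

\begin{lemma}\label{lem:many}
For every $t\ge3$ there is a constant $D(t)$ with the following property. For all $j,r\ge1$ and all sufficiently large $q\equiv1\pmod r$, there are twists $\Phi_1,\ldots,\Phi_j$ with codegree at most $D(t)\,r^{t-1}$.
\end{lemma}

\begin{proof}
Put $m=t-1$ and $\ell=t^2+1$. Identify $K$ with $\F_q^m$, so that $\N$ becomes a polynomial of degree $m$. Implied constants in this proof depend only on $t$.

For each $g\in[j]$, choose a permutation $\varphi_g$ as in Lemma~\ref{lem:permutation} and a uniformly random polynomial $f_g$ in $m$ variables of degree less than $\ell$. All these choices are independent. By interpolation, the values of $f_g$ at any $\ell$ distinct points are independent and uniform. Fix a nonsquare $\nu\in\F_q$ and put $h_g=f_g^2-\nu$, which has no zero on $K$. Our twists are
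\[
 \Phi_g(B,b)=\bigl(\varphi_g(B),\,h_g(B)b\bigr).
\]

Let $\tau=\bigl((A_i,c_i,g_i)\bigr)_{i\in[t]}$ be a sequence of distinct elements of $K\times\F_q^\ast\times[j]$. Let $S_\tau$ be the set of those $B\in K$ for which the $t$ numbers
\[
 \frac{\N(A_i+\varphi_{g_i}(B))}{c_i\,h_{g_i}(B)},\qquad i\in[t],
\]
are equal and nonzero. We first show that $S_\tau$ is very unlikely to be large.

Let $J=\{g_1,\ldots,g_t\}$. For $g\in J$, put $I_g=\{i:g_i=g\}$ and $u_g=|I_g|$. Let $Y_g\subseteq K$ be the set of first coordinates of the common neighbors, in $H_1$, of the $u_g$ distinct vertices $(A_i,c_i)$ with $i\in I_g$. Count the pairs consisting of such a common neighbor and a set of $t-u_g$ of its further neighbors. By \eqref{eq:ARS},
\[
 |Y_g|\binom{q^{t-1}-1-u_g}{t-u_g}\le(t-1)!\binom{q^t}{t-u_g},
\]
so $|Y_g|=O(q^{t-u_g})$.

Fix distinct $B_1,\ldots,B_\ell\in K$. If they all lie in $S_\tau$, then $\varphi_g$ maps them into $Y_g$ for each $g\in J$. By Lemma~\ref{lem:permutation}, this has probability
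\[
 \prod_{g\in J}O\bigl(|Y_g|^\ell q^{-m\ell}\bigr)
 =\prod_{g\in J}O\bigl(q^{-(u_g-1)\ell}\bigr)=O\bigl(q^{-(t-|J|)\ell}\bigr).
\]
Next condition on all the $\varphi_g$ and on $f_{g_t}$. For each $g\in J\setminus\{g_t\}$, membership of the $\ell$ points in $S_\tau$ prescribes the value of $h_g$ at each of them, which leaves at most two values for $f_g$. The conditional probability is thus at most $(2/q)^{(|J|-1)\ell}$. Altogether, $B_1,\ldots,B_\ell\in S_\tau$ with probability $O(q^{-m\ell})$.

The expected number of $\ell$-element subsets of $S_\tau$ is therefore $O(1)$. By Markov's inequality, $\Pr[|S_\tau|\ge q/2]=O(q^{-\ell})$. There are at most $j^tq^{t^2}$ sequences $\tau$, and $\ell>t^2$. So for large $q$ we can fix the twists in such a way that $|S_\tau|<q/2$ for every $\tau$.

Let $W_\tau\subseteq K$ be the set of common zeros of the $m$ polynomials
\[
 c_t\,h_{g_t}(B)\,\N(A_i+\varphi_{g_i}(B))-c_i\,h_{g_i}(B)\,\N(A_t+\varphi_{g_t}(B)),\qquad i\in[t-1].
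\]
Their degrees are bounded in terms of $t$. The set $W_\tau$ consists of $S_\tau$ and at most one more point, namely $\varphi_{g_t}^{-1}(-A_t)$. Since $q$ is large, Lemma~\ref{lem:dichotomy} gives $|S_\tau|\le|W_\tau|\le D(t)$ for some constant $D(t)$.

Finally, take $t$ distinct vertices $((A_i,a_i),g_i)$ of $X\times[j]$, and fix $c_t\in a_t$. A common neighbor $(B,b)$ in $\mathcal B$ satisfies $\N(A_i+\varphi_{g_i}(B))\in a_i\,h_{g_i}(B)\,b$ for all $i$. Hence $b$ is determined by $B$, and $B\in S_\tau$ for one of the $r^{t-1}$ choices of $c_1\in a_1,\ldots,c_{t-1}\in a_{t-1}$. So there are at most $D(t)\,r^{t-1}$ common neighbors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Put $j_0(t)=\lceil D(t)/(t-1)!\rceil$ and $p=(k-1)/j$. Given a large $n$, let $q$ be the largest prime with $q\equiv1\pmod{rp}$ and $q^t\le rpn$, so that $q^t=(1-o(1))rpn$. There are twists $\Phi_1,\ldots,\Phi_j$ with codegree at most $(t-1)!\,jr^{t-1}<s$. This follows from Lemma~\ref{lem:many} if $j\ge j_0(t)$, and from Lemma~\ref{lem:quartic} if $t=3$ and $j=2$.

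The graph given by Lemma~\ref{lem:gluing} has parts of size $q^{t-1}(q-1)/(rp)$, which is $(1-o(1))n$ and at most $n$. Pad the parts to size $n$ with isolated vertices. The number of edges is
\[
 (1-o(1))\,\frac k2\,n\cdot j\,(rpn)^{1-1/t}
 =\left(\frac k2(k-1)^{1-1/t}(jr^{t-1})^{1/t}-o(1)\right)n^{2-1/t}.\qedhere
\]
\end{proof}

\section{Forbidding all copies}\label{sec:allcopies}

In this section the norm is taken from $\F_{q^t}$. Koll\'ar, R\'onyai and Szab\'o~\cite[Theorem~3.3]{KRS} proved that, over any field, a system $\prod_{l=1}^t(x_l-a_{il})=b_i$, $i\in[t]$, has at most $t!$ solutions, provided that $a_{1l},\ldots,a_{tl}$ are distinct for each $l$. Applying this to the conjugates of $B$ shows that, for distinct $A_1,\ldots,A_t\in\F_{q^t}$ and any $b_1,\ldots,b_t\in\F_q$,
\begin{equation}\label{eq:KRS}
 \bigl|\{B\in\F_{q^t}:\N(A_i+B)=b_i\text{ for all }i\in[t]\}\bigr|\le t!.
\end{equation}
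We use a bounded number of layers of the projective norm graph over $\F_{q^t}$, and place as many whole layers as possible inside each part.

\begin{proof}[Proof of Theorem~\ref{thm:allcopies}]
Put $M=\lfloor k\mu/(k-1)\rfloor$ and $w=\lfloor M/k\rfloor$. Then $\lambda=(1-1/k)M$ and
\begin{equation}\label{eq:layers}
 M-w=\lceil\lambda\rceil\le\mu.
\end{equation}
Given a large $n$, let $q$ be the largest prime with $Mq^t\le kn$, and fix distinct $c_1,\ldots,c_M\in\F_q^\ast$. Let $F$ be the graph on $\F_{q^t}\times[M]$ in which distinct vertices $(A,u)$ and $(B,v)$ are adjacent when $\N(A+B)=c_uc_v$. We call the sets $\F_{q^t}\times\{u\}$ \emph{layers}.

Every vertex has $(1+o(1))q^{t-1}$ neighbors in each layer. Two distinct vertices with the same first coordinate have no common neighbor, because the $c_u$ are distinct and nonzero. Together with \eqref{eq:KRS}, this shows that any $t$ distinct vertices have at most $t!$ common neighbors in each layer.

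Form parts $V_1,\ldots,V_k$ as follows. Each part receives $w$ whole layers. From each of the other $M-kw$ layers, independently and uniformly at random, choose $k$ disjoint sets of size $\lfloor q^t/k\rfloor$ and give one to each part. The parts then have equal size, which is $(1-o(1))n$ and at most $n$. Let $G$ consist of the edges of $F$ that join different parts.

Consider $t$ vertices of $G$, one of which lies in $V_i$. Their common neighbors avoid the $w$ layers inside $V_i$, so by \eqref{eq:layers} there are at most $\mu\,t!<s$ of them. Thus $G$ is $K_{s,t}$-free.

To count edges, put $\alpha_{ui}=1/k$ if layer $u$ is split. Otherwise let $\alpha_{ui}$ be $1$ or $0$ according as layer $u$ does or does not lie in $V_i$. Then $\sum_u\alpha_{ui}=M/k$. Two distinct vertices from layers $u$ and $v$ land in $V_i$ and $V_l$, respectively, with probability $\alpha_{ui}\alpha_{vl}+o(1)$. So the expected number of edges of $G$ is
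\[
 (1+o(1))\binom k2\left(\frac Mk\right)^2q^{2t-1}
 =(1+o(1))\binom k2\left(\frac Mk\right)^{1/t}n^{2-1/t}
 =\left(c_{k,t}(\lambda)+o(1)\right)n^{2-1/t}.
\]
Take an outcome with at least this many edges, and pad its parts with isolated vertices.
\end{proof}

\section{A Ramsey application}\label{sec:ramsey}

We adapt the coloring argument of~\cite{ARS}, which was also used in~\cite{TangZhao}. We need the theorem of~\cite{ARS} that the $\rho$-color Ramsey number of $K_{3,3}$ is $(1+o(1))\rho^3$.

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
If $K_{n,n,n}$ has an $m$-coloring without a monochromatic $K_{s,3}$, then the upper bound in \eqref{eq:TZ} gives $3n^2\le m\left(c_{3,3}(s-2)+o(1)\right)n^{5/3}$. This rearranges to $n\le\left((s-2)/2+o(1)\right)m^3$.

For the lower bound, let $q$ be the largest prime with $q\equiv1\pmod r$ and $q\le r(m-\sqrt m)$. Let $V_i$, for $i\in\mathbb Z/3\mathbb Z$, be disjoint copies of $\F_{q^2}\times\Lambda$. Each has size $(r^2-o(1))m^3$. When $A+B\ne0$, color the edge between $(A,a)\in V_i$ and $(B,b)\in V_{i+1}$ with the unique $\gamma\in\Lambda$ such that $\N(A+B)\in\gamma ab^{-1}$.

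Fix a color $\gamma$. In this color, $(B,b)\in V_l$ is joined to $(A,a)\in V_{l-1}$ when $\N(A+B)\in(\gamma a)b^{-1}$, and to $(A,a)\in V_{l+1}$ when $\N(A+B)\in(\gamma a^{-1})b$. We may therefore apply Lemma~\ref{lem:quartic}. A triple inside one part has at most $2r^2$ common neighbors in each of the other two parts. A triple meeting exactly two parts has at most $4r^2$ common neighbors, all in the third part. A triple meeting all three parts has none. So there is no $K_{s,3}$ of color $\gamma$.

The edges between $V_i$ and $V_{i+1}$ that are still uncolored form vertex-disjoint complete bipartite graphs, with sides $\{A\}\times\Lambda$ and $\{-A\}\times\Lambda$. Each of these graphs has fewer than $2q$ vertices, so it can be colored with $O(q^{1/3})$ colors and no monochromatic $K_{3,3}$. Since they are vertex-disjoint, one new palette for each $i$ is enough. The total number of colors is $(q-1)/r+O(q^{1/3})$, which is at most $m$ when $m$ is large.
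\end{proof}

\end{document}
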